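\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\n}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\irn}{\int_{\R^3}}
\newcommand{\dv}{\operatorname{div}}

\title[Uniqueness for the Born-Infeld-Choquard-Pekar problem]{Uniqueness and nondegeneracy for the Born-Infeld-Choquard-Pekar problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we classify the positive finite energy solutions of
\[
-\dv\left(\frac{\n u}{\sqrt{1-|\n u|^2}}\right)+\omega u=\big(I_\alpha*u^2\big)u\quad\hbox{in }\R^3,
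\]
where $2\le\alpha<3$, so that the Coulomb kernel is included. For every $\omega>0$ there is exactly one such solution up to translations. It is radial, log-concave, nondegenerate and of Morse index one. Its mass increases strictly with $\omega$, and the energy has a unique minimizer of each mass, up to translations and sign. Thus the theorems of Lieb and Lenzmann on the Choquard-Pekar equation persist at every field strength, including the regime in which the slope approaches that of the light cone. The proof rests on a hidden convexity: along radial mass transport, the second variation of the energy dominates an explicit sum of squares.
\end{abstract}
\maketitle

\section{Introduction}

In the electrodynamics of Born and Infeld \cite{BI} the electric field cannot exceed a fixed threshold, and for this reason a point charge carries finite energy. When the threshold is normalized to one, the Laplacian of electrostatics gives way to
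\[
\cQ(u)=-\dv\left(\frac{\n u}{\sqrt{1-|\n u|^2}}\right),
\]
which is also the mean curvature operator of spacelike graphs in Lorentz-Minkowski space. Solutions of local equations $\cQ(u)=g(u)$ were constructed in \cite{BDD,BIMM,BIM}; see \cite{MZ2} for the problem with prescribed mass.

Recently, Mederski and Zeng \cite{MZ} introduced the \emph{Born-Infeld-Choquard} problem
\begin{equation}\label{general}
\cQ(u)+\omega u=\big(I_\alpha*|u|^p\big)|u|^{p-2}u\quad\hbox{in }\R^N,\ N\ge3,
\end{equation}
where $I_\alpha(x)=C_{N,\alpha}|x|^{\alpha-N}$ is the Riesz potential. For $\omega=1$ and $p>\frac{N+\alpha}{N}$ they proved that ground states exist, have constant sign, and are radial and monotone. They also treated $\omega=0$. Their work leaves open whether the ground state is unique, whether there are other positive solutions, and what the kernel of the linearization is.

For the Laplacian these questions have a long history, starting from the Choquard-Pekar case $N=3$, $\alpha=p=2$. There uniqueness of the minimizer is due to Lieb \cite{Lieb}, the classification of positive solutions to Ma and Zhao \cite{MaZhao}, and nondegeneracy to Lenzmann \cite{Len} and Wei and Winter \cite{WW}. Large ranges of $(N,\alpha,p)$ were reached very recently by Xia, Zhang and Zhang \cite{XZZ} and by Fan, Li and Zhang \cite{FLZ}. For the operator $\cQ$, Luo \cite{Luo} proved uniqueness and nondegeneracy of the ground state of the local zero mass equation $\cQ(u)=|u|^{p-2}u$. We know of no such result for \eqref{general}.

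These methods do not carry over. The arguments for the Laplacian use its homogeneity, which makes the action of the linearized operator on both $u$ and $x\cdot\n u$ explicit and of lower order. For $\cQ$ only the combination $u-x\cdot\n u$ keeps this property, and $\omega$ cannot be scaled away. The argument of \cite{Luo} uses Sturm theory for a scalar differential equation, which is lost in the presence of the convolution.

Our aim is to answer the three questions for the Hartree nonlinearity in the physical dimension, that is, for
\begin{equation}\label{eq}
\cQ(u)+\omega u=\big(I_\alpha*u^2\big)u\quad\hbox{in }\R^3,\qquad 2\le\alpha<3,\quad\omega>0.
\end{equation}
We set $\cD:=\{u\in H^1(\R^3):|\n u|\le1\hbox{ a.e.}\}$ and
\[
\Psi(u):=\irn\Big(1-\sqrt{1-|\n u|^2}\Big)dx,\qquad D(f):=\irn(I_\alpha*f)f\,dx,\qquad \cE(u):=\Psi(u)-\frac14D(u^2).
\]
A \emph{solution} of \eqref{eq} is a classical solution $u\in C^2(\R^3)\cap H^1(\R^3)$ with $\|\n u\|_\infty<1$. The critical points of $\cE+\frac\omega2\|\cdot\|_2^2$ in the nonsmooth sense of \cite{MZ}, and in particular the ground states, are solutions; see Proposition \ref{reg}.

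Our first main result is the following.

\begin{theorem}\label{T1}
Let $2\le\alpha<3$ and $\omega>0$. Then \eqref{eq} has exactly one positive radial solution $u_\omega$, and every positive solution is a translate of $u_\omega$. The function $u_\omega$ is strictly radially decreasing and log-concave. In particular, the ground states found in \cite{MZ} for these exponents and $\omega=1$ are exactly the functions $\pm u_1(\cdot-y)$, $y\in\R^3$.
\end{theorem}

Next, we describe the linearization $L$ of \eqref{eq} at $u_\omega$, which is given by \eqref{form} below with $b=1$.

\begin{theorem}\label{T2}
Let $2\le\alpha<3$ and $\omega>0$. Then $L$ has Morse index one in $H^1(\R^3)$ and
\[
\ker L=\operatorname{span}\{\partial_1u_\omega,\partial_2u_\omega,\partial_3u_\omega\}.
\]
Moreover, $\langle L\vp,\vp\rangle\ge0$ whenever $\irn u_\omega\vp\,dx=0$, with equality only for $\vp\in\ker L$.
\end{theorem}

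Our last result is the counterpart of Lieb's theorem on the problem with prescribed mass.

\begin{theorem}\label{T3}
Let $2\le\alpha<3$.
\begin{itemize}
\item[(i)] The map $\omega\mapsto\|u_\omega\|_2^2$ is a smooth bijection of $(0,\infty)$ with positive derivative.
\item[(ii)] For every $c>0$, the minimizers of $\cE$ on $\{u\in\cD:\|u\|_2^2=c\}$ are exactly the functions $\pm u_\omega(\cdot-y)$, $y\in\R^3$, where $\omega$ is determined by $\|u_\omega\|_2^2=c$.
\item[(iii)] $\|\n u_\omega\|_\infty\to1$ as $\omega\to\infty$.
\end{itemize}
\end{theorem}

By (iii), these results are not perturbations of the case of the Laplacian. We stress, however, that they do not cover all of \eqref{general}. We use $N=3$, $p=2$ and $\alpha\ge2$ in an essential way, and we do not settle uniqueness for other exponents or for $\omega=0$.

The main step is to show that every positive solution has a positive second variation among radial perturbations that preserve the mass. We use no oscillation theory. Instead, we write the perturbation as a transport of the density $u^2$. The nonlocal term is concave in suitable Lagrangian variables, so only a local quadratic form remains. After adding an exact derivative, this form becomes a sum of squares. One of its coefficients is positive by a monotonicity property of solutions, Proposition \ref{mono}.

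Convexity along mass transport goes back to McCann \cite{McC}. For radial Riesz energies it was used by Calvez, Carrillo and Hoffmann \cite{CCH} in Keller-Segel models. Our treatment of the nonradial modes follows \cite{Len}, and the passage from nondegeneracy to uniqueness by continuation follows \cite{FL,Luo}. The new ingredients are Propositions \ref{mono} and \ref{key}.

The paper is organized as follows. Section \ref{S2} fixes the setting and contains a concavity lemma. In Section \ref{S3} we prove symmetry, the monotonicity property and a priori bounds. Section \ref{S4} is devoted to the second variation. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

Throughout, $\beta:=3-\alpha\in(0,1]$, so that $I_\alpha=C_{3,\alpha}|x|^{-\beta}$. We recall \cite[Proposition 2.10]{BIMM} in the form in which it is used in \cite{MZ}.

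\begin{proposition}\label{reg}
Let $u\in\cD$ and $\rho\in L^2(\R^3)\cap L^\infty(\R^3)$ satisfy
\[
\Psi(\psi)-\Psi(u)\ge\irn\rho(\psi-u)\,dx\quad\hbox{for all }\psi\in\cD.
\]
Then $u\in W^{2,q}_{\rm loc}(\R^3)$ for all $q<\infty$, $\|\n u\|_\infty<1$, and $\cQ(u)=\rho$.
\end{proposition}

In order to connect \eqref{eq} with the Choquard equation, we study for $b\in[0,1]$ the problem
\begin{equation}\label{eqb}
\cQ_b(u)+\omega u=Vu,\qquad \cQ_b(u):=-\dv(w\n u),\qquad w:=(1-b|\n u|^2)^{-1/2},\qquad V:=I_\alpha*u^2.
\end{equation}
A solution is a classical solution $u\in C^2\cap H^1$ with $\n u$ and $w$ bounded. The action is
\[
\cI(u):=\Psi_b(u)+\frac\omega2\|u\|_2^2-\frac14D(u^2),\qquad\Psi_b(u):=\irn F(|\n u|)\,dx,\qquad F(v):=\frac{v^2}{1+\sqrt{1-bv^2}},
\]
and $\Psi_1=\Psi$. The Hessian of $\cI$ at a solution is the continuous form on $H^1(\R^3)$ given by
\begin{equation}\label{form}
\langle L\vp,\vp\rangle=\irn\Big(w|\n\vp|^2+bw^3(\n u\cdot\n\vp)^2+(\omega-V)\vp^2\Big)dx-2D(u\vp).
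\end{equation}

A solution is Lipschitz and square integrable, so $u$ and $V$ are bounded and tend to zero at infinity. The equation is uniformly elliptic. By the De Giorgi and Schauder estimates, $u$ and $V$ are smooth with bounded derivatives, and
\begin{equation}\label{schauder}
|\n^ju(x)|\le C_j\sup_{B(x,1)}|u|,\qquad j\ge1.
\end{equation}
The constants depend only on $j$ and on upper bounds for $\omega$, $1/\beta$, $\|u\|_2$, $\|\n u\|_\infty$ and $\|w\|_\infty$. By the strong maximum principle, a nontrivial nonnegative solution is positive.

Let $k(r,r')$ be the mean value of $I_\alpha(x-y)$ over $|x|=r$, $|y|=r'$.

\begin{lemma}\label{concave}
The function $k$ is concave in the variables $(a,a')=(r^{-\beta},r'^{-\beta})\in(0,\infty)^2$.
\end{lemma}

\begin{proof}
With $\gamma=2-\beta\in[1,2)$ we have
\[
k(r,r')=C_{3,\alpha}\frac{(r+r')^\gamma-|r-r'|^\gamma}{2\gamma rr'}.
\]
If $\beta=1$, this is $C_{3,2}\min\{a,a'\}$. If $\beta<1$, then $k$ is of class $C^1$, and for $a<a'$ the binomial series gives
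\[
k=C_{3,\alpha}\Big(a+\frac1\gamma\sum_{j\ge1}\binom{\gamma}{2j+1}a^{1+2j/\beta}a'^{-2j/\beta}\Big).
\]
The binomial coefficients here are negative, and $a^{1+\nu}a'^{-\nu}$ is convex for $\nu>0$. Hence $k$ is concave on each side of the diagonal. Being $C^1$, it is concave on the whole quadrant.
\end{proof}

\section{Qualitative properties of positive solutions}\label{S3}

We begin with symmetry. The proof is the moving plane method in integral form, as in \cite{MaZhao}.

\begin{proposition}\label{sym}
Every positive solution of \eqref{eqb} is radially symmetric about some point.
\end{proposition}

\begin{proof}
Let $x^\lambda$ be the reflection of $x$ in $\{x_1=\lambda\}$, and write $u^\lambda(x)=u(x^\lambda)$, $V^\lambda(x)=V(x^\lambda)$. On $H_\lambda=\{x_1>\lambda\}$ the function $z=z_\lambda=u-u^\lambda$ satisfies
\begin{gather*}
\cQ_b(u)-\cQ_b(u^\lambda)+\omega z=Vz+(V-V^\lambda)u^\lambda,\\
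(V-V^\lambda)(x)=\int_{H_\lambda}\big(I_\alpha(x-y)-I_\alpha(x^\lambda-y)\big)(u+u^\lambda)z\,dy,
\end{gather*}
and the kernel lies between $0$ and $I_\alpha(x-y)$. We test with $z^+$, extended by zero outside $H_\lambda$. We use that $F(|\xi|)-\frac12|\xi|^2$ is convex and that $u^\lambda<u$ where $z>0$. This gives
\[
\irn\big(|\n z^+|^2+\omega(z^+)^2\big)dx\le\irn V(z^+)^2dx+2D(uz^+)\le3\irn V(z^+)^2dx,
\]
where the last step follows from $2u(x)z^+(x)u(y)z^+(y)\le u(y)^2z^+(x)^2+u(x)^2z^+(y)^2$. Fix a ball $B$ outside which $3V\le\omega$. By the H\"older and Sobolev inequalities there is $\delta>0$, independent of $\lambda$, such that
\begin{equation}\label{small}
|\{z_\lambda>0\}\cap H_\lambda\cap B|<\delta\quad\Longrightarrow\quad z_\lambda\le0\hbox{ in }H_\lambda.
\end{equation}

In particular $z_\lambda\le0$ for large $\lambda$. Let $\lambda_0$ be the infimum of all $\lambda$ such that $z_\mu\le0$ in $H_\mu$ for every $\mu\ge\lambda$. It is finite, because $u$ is positive and tends to zero. In $H_{\lambda_0}$ we have $z_{\lambda_0}\le0$ and hence $V\le V^{\lambda_0}$. The strong maximum principle gives $z_{\lambda_0}<0$ or $z_{\lambda_0}\equiv0$. In the first case the measure in \eqref{small} tends to zero as $\lambda\to\lambda_0$, which contradicts the choice of $\lambda_0$.

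Thus $u$ has a plane of symmetry orthogonal to any given direction. The barycenter of $u^2$ exists, since the maximum principle gives exponential decay of $u$ in the region $V\le\omega/2$. All the planes contain it, so $u$ is radial.
\end{proof}

From now on $u=u(r)$ is a positive radial solution of \eqref{eqb}. We write $\dot f:=rf'$ and
\[
v:=-u',\qquad s:=wv,\qquad m:=-r^2V'.
\]
The equation reads
\begin{equation}\label{ode}
(r^2s)'=r^2(V-\omega)u.
\end{equation}
If $\beta=1$, then $-\Delta V=u^2$. If $\beta<1$, then $-\Delta V=\beta(1-\beta)C_{3,\alpha}|x|^{-\beta-2}*u^2$. In both cases
\begin{equation}\label{mpos}
m(0)=0,\qquad m'>0\quad\hbox{on }(0,\infty),
\end{equation}
so $V$ is strictly decreasing.

Suppose that $s(r_1)\le0$ for some $r_1>0$. Then \eqref{ode} forces $V(r_1)<\omega$, and hence $s<0$ on $(r_1,\infty)$. This is impossible, since $u>0$ tends to zero. Therefore $v>0$ on $(0,\infty)$ and $V(0)>\omega$, and we may define
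\[
X:=\frac{rv}{u},\qquad\sigma:=\frac{\dot s}{s},\qquad\kappa:=\frac{w-1}{w+1}\in[0,1),\qquad S:=\sigma+(1+\kappa)X.
\]
By \eqref{ode}, $X/r^2$ has a positive limit and $S\to1$ as $r\to0$. From $w^2=1+bs^2$ we get
\begin{equation}\label{alg}
\begin{gathered}
\dot v=\frac{\sigma v}{w^2},\qquad\dot X=X\Big(1+X+\frac\sigma{w^2}\Big),\qquad\dot\kappa=\frac{2\kappa\sigma}{w},\\
1+\kappa=(1-\kappa)w,\qquad\big((1+\kappa)sv\big)'=2vs'.
\end{gathered}
\end{equation}

\begin{lemma}\label{ident}
Let $H:=(1+\kappa)sv+(V-\omega)u^2$. Then $H'=V'u^2-4sv/r<0$, and
\begin{align}
(r^2us)'&=rus\,\big(2+S-(2+\kappa)X\big),\label{id1}\\
(rusS)'&=2us(1+\kappa X)-mu^2.\label{id2}
\end{align}
\end{lemma}

\begin{proof}
The formula for $H'$ follows from \eqref{ode} and the last identity in \eqref{alg}. Identity \eqref{id1} holds because $2-X+\sigma=2+S-(2+\kappa)X$. Since $\sigma=r(V-\omega)u/s-2$, we have
\begin{equation}\label{WH}
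rusS=r^2H-2rus.
\end{equation}
Finally,
\[
(r^2H)'=2us(S+2-2X)-mu^2,\qquad(2rus)'=2us\big(1+S-(2+\kappa)X\big),
\]
and subtraction gives \eqref{id2}.
\end{proof}

For $b>0$, the next result says that $(w-1)/u^2$ is increasing.

\begin{proposition}\label{mono}
We have $S>0$ on $(0,\infty)$. Consequently, $u$ is log-concave.
\end{proposition}

\begin{proof}
Put $W:=rusS$ and $\Gamma:=\frac su(1+\kappa X)$, so that $W'=u^2(2\Gamma-m)$ by \eqref{id2}. We first show that
\begin{equation}\label{Gamma}
\Gamma'\le0\quad\hbox{at every point where }S\le0.
\end{equation}
By \eqref{alg},
\[
\frac us\,\dot\Gamma=(\sigma+X)(1+\kappa X)+\kappa X\Big(1+X+\frac{2\sigma}w+\frac\sigma{w^2}\Big).
\]
The right-hand side increases with $\sigma$. For $\sigma=-(1+\kappa)X$ it equals
\[
\kappa X^2\Big(1-\kappa-(1+\kappa)\Big(\frac2w+\frac1{w^2}\Big)\Big)=-\kappa(1-\kappa)\Big(1+\frac1w\Big)X^2\le0,
\]
which proves \eqref{Gamma}.

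The function $W$ is positive for small $r$. Suppose that it has a first zero $r_1>0$. Then $m-2\Gamma\ge0$ at $r_1$, and $(m-2\Gamma)'(r_1)>0$ by \eqref{mpos} and \eqref{Gamma}. Hence $W<0$ just to the right of $r_1$. As long as $W$ stays negative, $m-2\Gamma$ keeps increasing, and so $W$ keeps decreasing. Thus $W$ is negative and decreasing on $(r_1,\infty)$. But $W\in L^1(1,\infty)$ by \eqref{WH}, because $u\in H^1(\R^3)$. This contradiction shows that $S>0$.

Finally,
\[
r\Big(\log\frac vu\Big)'=X+\frac\sigma{w^2}>X\Big(1-\frac{1-\kappa}w\Big)\ge0.
\]
Hence $\log u$ is a concave decreasing function of $r$, and therefore a concave function on $\R^3$.
\end{proof}

In particular $u$ decays exponentially, and by \eqref{schauder} so do all its derivatives. Log-concavity also gives a priori bounds.

\begin{lemma}\label{bounds}
Let $2\le\alpha\le\alpha_0<3$. Put $h:=u(0)$, $\bar w:=\max w$, and define $R$ by $u(R)=h/2$. Then $u(r)\le2h\,2^{-r/R}$ and
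\[
h^2R^\alpha\asymp\omega,\qquad\|v\|_\infty^2\lesssim\omega h^2,\qquad1\lesssim\omega R^2\lesssim\bar w\lesssim1+b\omega h^2,
\]
with constants depending only on $\alpha_0$.
\end{lemma}

\begin{proof}
The pointwise bound follows from log-concavity. Together with $u\ge h/2$ on $B_R$ it gives
\[
\irn u\,dx\asymp hR^3,\qquad V\lesssim h^2R^\alpha\ \hbox{ on }\R^3,\qquad V\gtrsim h^2R^\alpha\ \hbox{ on }B_R.
\]
Integrating \eqref{eqb} we get $\omega\irn u\,dx=\irn Vu\,dx$, so $h^2R^\alpha\asymp\omega$.

Since $H$ decreases, $v^2\le sv\le V(0)h^2\lesssim\omega h^2$. Now $h/2\le R\|v\|_\infty$ gives $\omega R^2\gtrsim1$, and $w-w^{-1}=bsv$ gives $\bar w\lesssim1+b\omega h^2$. We also obtain $s^2=wsv\lesssim\bar w\omega h^2$.

By \eqref{id1} and \eqref{id2},
\[
\big(r^2us(S-1)\big)'=(2+3\kappa)r^2sv-rmu^2.
\]
We integrate this identity. By the homogeneity of $I_\alpha$ we have $\irn|x||V'|u^2dx=\frac\beta2D(u^2)$, and therefore
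\[
\omega h^2R^3\lesssim D(u^2)\lesssim\irn sv\,dx\le\|s\|_\infty\irn\frac{2u}{|x|}\,dx\lesssim(\bar w\omega)^{1/2}h^2R^2.
\]
Thus $\omega R^2\lesssim\bar w$.
\end{proof}

\section{Second variation along radial transport}\label{S4}

This section contains the central estimate. Let $d\mu:=rus\,dr$ on $(0,\infty)$.

\begin{proposition}\label{key}
Let $u$ be a positive radial solution of \eqref{eqb}. Let $\vp\in H^1(\R^3)$ be radial with $\irn u\vp\,dx=0$, and set
\[
\eta(r):=-\frac2{r^3u(r)^2}\int_0^ru(\varrho)\vp(\varrho)\varrho^2\,d\varrho.
\]
Then
\begin{equation}\label{keyineq}
\langle L\vp,\vp\rangle\ge2\pi\int_0^\infty\eta^2\,d\mu.
\end{equation}
In particular, $\langle L\vp,\vp\rangle>0$ unless $\vp=0$.
\end{proposition}

\begin{proof}
By density and Fatou's lemma we may assume that $\vp\in C_c^\infty(\R^3)$. Then $\eta$ is a smooth radial function on $\R^3$. It has compact support because $\irn u\vp\,dx=0$, and $-\dv(u^2\eta\,x)=2u\vp$. We put
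\[
\theta:=\dot\eta,\qquad\chi:=\frac{3\theta+\dot\theta}{2X}.
\]
The function $\chi$ is bounded, since $\theta$ and $\dot\theta$ are $O(r^2)$ at the origin.

\emph{Step 1. The transport.} For small $|t|$ let
\[
\tau:=-\tfrac12\log(1-2t\eta)=t\eta+t^2\eta^2+O(t^3),\qquad T_t(x):=e^{\tau(x)}x.
\]
The map $T_t$ is a diffeomorphism of $\R^3$ with Jacobian $J=e^{3\tau}(1+\dot\tau)$. Define $u^t$ by $u^t\circ T_t=uJ^{-1/2}$. Then $u^t$ is smooth in $(t,x)$ and equals $u$ outside a compact set. Moreover $\|u^t\|_2=\|u\|_2$ and $\partial_tu^t|_{t=0}=\vp$. Since $\cI'(u)=0$,
\begin{equation}\label{second}
\langle L\vp,\vp\rangle=\frac{d^2}{dt^2}\Big|_{t=0}\Big(\Psi_b(u^t)-\frac14D\big((u^t)^2\big)\Big).
\end{equation}

\emph{Step 2. The nonlocal term.} We have
\[
D\big((u^t)^2\big)=\iint k\big(|T_tx|,|T_ty|\big)u(x)^2u(y)^2\,dx\,dy.
\]
By Lemma \ref{concave}, $k$ lies below its tangent planes in the variables $(r^{-\beta},r'^{-\beta})$. The derivative of $V(r)=\irn k(r,|y|)u(y)^2dy$ with respect to $r^{-\beta}$ is $r^{\beta+1}|V'|/\beta$. Hence
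\[
D\big((u^t)^2\big)\le D(u^2)+\frac2\beta\irn|x||V'|\big(e^{-\beta\tau}-1\big)u^2\,dx,
\]
with equality at $t=0$. Both sides are smooth in $t$, and
\[
e^{-\beta\tau}-1=-\beta t\eta-\tfrac12\beta(2-\beta)t^2\eta^2+O(t^3).
\]
Comparing second derivatives and using $2-\beta\ge1$, we obtain
\[
-\frac1{4\pi}\frac{d^2}{dt^2}\Big|_{t=0}\frac14D\big((u^t)^2\big)\ge\frac12\int_0^\infty mu^2\,r\eta^2\,dr.
\]
We substitute $mu^2$ from \eqref{id2} and integrate by parts:
\begin{equation}\label{nonlocal}
\frac12\int_0^\infty mu^2\,r\eta^2\,dr=\int_0^\infty\Big[\Big(1+\kappa X+\frac S2\Big)\eta^2+S\eta\theta\Big]d\mu.
\end{equation}

\emph{Step 3. The Born-Infeld term.} Let $j:=\log J$. Differentiating $u^t\circ T_t=ue^{-j/2}$ in $r$, we find $|\n u^t|\circ T_t=ve^l$ with
\[
l=-\frac j2-\tau-\log(1+\dot\tau)+\log\Big(1+\frac{\dot j}{2X}\Big).
\]
Therefore $\Psi_b(u^t)=4\pi\int_0^\infty F(ve^l)e^jr^2\,dr$. We denote the first and second $t$-derivatives at $t=0$ by the subscripts $1$ and $2$. Using $\dot\theta=2X\chi-3\theta$, we compute
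\begin{align*}
j_1&=3\eta+\theta,&j_2&=6\eta^2+4\eta\theta-\theta^2,\\
\dot j_1&=2X\chi,&\dot j_2&=2X(4\eta-2\theta)\chi+10\theta^2,\\
l_1&=\chi-\tfrac52\eta-\tfrac32\theta,&l_2&=-5\eta^2-6\eta\theta+\tfrac32\theta^2+(4\eta-2\theta)\chi-\chi^2+\frac{5\theta^2}X.
\end{align*}
Furthermore $F(v)=\frac{1-\kappa}2sv$, $vF'(v)=sv$ and $v^2F''(v)=w^2sv$. Thus the second derivative of $F(ve^l)e^j$ at $t=0$ equals
\begin{align*}
&sv\Big[\frac{1-\kappa}2(j_1^2+j_2)+2j_1l_1+l_2+(1+w^2)l_1^2\Big]\\
&\qquad=sv\Big[\chi^2-6\chi\theta+3\theta^2+\frac{5\theta^2}X+(w^2-1)l_1^2-\kappa\Big(\frac{15}2\eta^2+5\eta\theta\Big)\Big].
\end{align*}
Since $sv\,r^2dr=X\,d\mu$, we arrive at
\begin{equation}\label{local}
\begin{aligned}
\frac1{4\pi}\frac{d^2}{dt^2}\Big|_{t=0}\Psi_b(u^t)=\int_0^\infty\Big\{5\theta^2+X\Big[&\chi^2-6\chi\theta+3\theta^2+(w^2-1)l_1^2\\
&-\kappa\Big(\frac{15}2\eta^2+5\eta\theta\Big)\Big]\Big\}d\mu.
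\end{aligned}
\end{equation}

\emph{Step 4. An exact derivative.} Let
\[
P:=\frac54\theta^2+\frac14\eta\theta-\frac18\eta^2,\qquad\hbox{so that}\qquad\dot P=X\Big(5\theta+\frac12\eta\Big)\chi-\frac{29}4\theta^2-\eta\theta.
\]
By \eqref{id1},
\begin{equation}\label{null}
0=\int_0^\infty(r^2usP)'\,dr=\int_0^\infty\Big[\dot P+\big(2+S-(2+\kappa)X\big)P\Big]d\mu.
\end{equation}

\emph{Step 5. The sum of squares.} We add \eqref{nonlocal}, \eqref{local} and \eqref{null}. In view of \eqref{second},
\begin{equation}\label{sum}
\frac1{4\pi}\langle L\vp,\vp\rangle\ge\int_0^\infty\big(A_0+SA_1+XA_2\big)\,d\mu,
\end{equation}
where
\begin{align*}
A_0&=5\theta^2+\eta^2-\tfrac{29}4\theta^2-\eta\theta+2P=\tfrac14(\theta-\eta)^2+\tfrac12\eta^2,\\
A_1&=\tfrac12\eta^2+\eta\theta+P=\tfrac54\big(\theta+\tfrac12\eta\big)^2+\tfrac1{16}\eta^2,\\
A_2&=\chi^2-\chi\theta+\tfrac12\chi\eta+\tfrac12\theta^2-\tfrac12\eta\theta+\tfrac14\eta^2+(w^2-1)l_1^2-\kappa\big(\tfrac{51}8\eta^2+\tfrac{21}4\eta\theta+\tfrac54\theta^2\big).
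\end{align*}
Set $Y:=\chi-\frac12\theta+\frac14\eta$ and $Z:=\theta+\frac{11}4\eta$. Then $l_1=Y-Z$, and
\begin{gather*}
\chi^2-\chi\theta+\tfrac12\chi\eta+\tfrac12\theta^2-\tfrac12\eta\theta+\tfrac14\eta^2=Y^2+\tfrac14\big(\theta-\tfrac12\eta\big)^2+\tfrac18\eta^2,\\
\tfrac{51}8\eta^2+\tfrac{21}4\eta\theta+\tfrac54\theta^2=Z^2+\tfrac14\big(\theta-\tfrac12\eta\big)^2-\tfrac54\eta^2,\\
Y^2+(w^2-1)(Y-Z)^2=w^2\big(Y-(1-w^{-2})Z\big)^2+(1-w^{-2})Z^2.
\end{gather*}
Consequently,
\begin{align*}
A_2={}&w^2\big(Y-(1-w^{-2})Z\big)^2+(1-w^{-2}-\kappa)Z^2\\
&+\frac{1-\kappa}4\Big(\theta-\frac\eta2\Big)^2+\Big(\frac18+\frac54\kappa\Big)\eta^2.
\end{align*}
Here $1-w^{-2}=\kappa(1+w^{-1})^2\ge\kappa$, so $A_2\ge0$ for every $w\ge1$. Also $A_1\ge0$, $X>0$, and $S>0$ by Proposition \ref{mono}. Since $A_0\ge\frac12\eta^2$, inequality \eqref{sum} implies \eqref{keyineq}.
\end{proof}

\section{Nondegeneracy and uniqueness}\label{S5}

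Let $H^k_{\rm rad}$ denote the radial subspace of $H^k(\R^3)$. We shall use the scaling $u_{[t]}(x):=tu(x/t)$, which preserves the slope. It satisfies
\begin{equation}\label{scaling}
\Psi_b(u_{[t]})=t^3\Psi_b(u),\qquad\|u_{[t]}\|_2^2=t^5\|u\|_2^2,\qquad D(u_{[t]}^2)=t^{7+\alpha}D(u^2).
\end{equation}

\begin{proposition}\label{nondeg}
Let $u$ be a positive radial solution of \eqref{eqb}. Then the conclusions of Theorem \ref{T2} hold with $u$ in place of $u_\omega$. Moreover, $L:H^3_{\rm rad}\to H^1_{\rm rad}$ is an isomorphism.
\end{proposition}

\begin{proof}
\emph{Radial functions.} Let $\zeta:=u-x\cdot\n u$ and $g(t):=\cI(u_{[t]})$. Then $g'(1)=0$, and \eqref{scaling} gives
\begin{equation}\label{neg}
\langle L\zeta,\zeta\rangle=g''(1)=g''(1)-4g'(1)=-6\Psi_b(u)-\frac{(7+\alpha)(2+\alpha)}4D(u^2)<0.
\end{equation}
By Proposition \ref{key}, the form \eqref{form} is positive definite on a hyperplane of $H^1_{\rm rad}$. So it cannot be nonpositive on a two-dimensional subspace of $H^1_{\rm rad}$. A nonzero radial element of $\ker L$ would span such a subspace together with $\zeta$. Hence the radial kernel is trivial and the radial Morse index is one.

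Since $u$ and $V$ vanish at infinity, $L:H^1\to H^{-1}$ is a compact perturbation of a coercive operator. The Fredholm alternative and elliptic regularity yield the isomorphism.

\emph{Nonradial functions.} The form \eqref{form} is diagonal with respect to spherical harmonics. On $f(r)Y_\ell$, where $Y_\ell$ is a normalized harmonic of degree $\ell\ge1$, it equals
\begin{align*}
q_\ell(f)={}&\int_0^\infty\Big(w^3f'^2+\frac{\ell(\ell+1)w}{r^2}f^2+(\omega-V)f^2\Big)r^2dr\\
&-2\iint k_\ell(r,r')(uf)(r)(uf)(r')\,r^2r'^2\,dr\,dr',
\end{align*}
where, with $P_\ell$ the Legendre polynomial,
\[
k_\ell(r,r')=2\pi C_{3,\alpha}\int_{-1}^1(r^2+r'^2-2rr't)^{-\beta/2}P_\ell(t)\,dt.
\]
The function $|x|^{-\beta}$ is a superposition of Gaussians with positive weights. For $a>0$ the integral $\int_{-1}^1e^{at}P_\ell(t)\,dt$ is $\sqrt{2\pi/a}$ times the modified Bessel function of order $\ell+\frac12$ at $a$. It is therefore positive and decreasing in $\ell$. Thus $0<k_\ell\le k_1$.

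Since $L\partial_iu=0$, the positive function $v$ solves the equation associated with $q_1$. For $\xi\in C_c^\infty(0,\infty)$ we test that equation with $v\xi^2$ and obtain
\[
q_1(v\xi)=\int_0^\infty w^3v^2\xi'^2r^2dr+\iint k_1(r,r')(uv)(r)(uv)(r')\big(\xi(r)-\xi(r')\big)^2r^2r'^2\,dr\,dr'.
\]
By density and Fatou's lemma, $q_1(f)\ge\int_0^\infty w^3v^2(f/v)'^2r^2dr$ for every $f$ in the form domain. So $q_1\ge0$, with equality only for multiples of $v$. For $\ell\ge2$ and $f\ne0$ we get
\[
q_\ell(f)\ge q_1(|f|)+4\int_0^\infty wf^2\,dr>0.
\]
Together with the radial case and Proposition \ref{key}, this proves all the assertions.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Fix $\omega>0$. For $(b,\alpha)\in\Lambda:=[0,1]\times[2,3)$, let $\mathcal S(b,\alpha)\subset H^3_{\rm rad}$ be the set of positive radial solutions of \eqref{eqb}. We show that its cardinality is finite and locally constant on $\Lambda$.

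\emph{Compactness.} Let $(b_n,\alpha_n)\to(b,\alpha)$ in $\Lambda$ and $u^{(n)}\in\mathcal S(b_n,\alpha_n)$. With constants independent of $n$, Lemma \ref{bounds} gives successively
\[
R\gtrsim1,\qquad h\lesssim1,\qquad\bar w\lesssim1,\qquad R\lesssim1,\qquad h\gtrsim1.
\]
Hence the gradients are uniformly bounded, the equations are uniformly elliptic, and the solutions decay exponentially, uniformly in $n$. By \eqref{schauder} the same decay holds for all their derivatives. A subsequence therefore converges in $H^3$ to a nonnegative solution with parameters $(b,\alpha)$. The limit is nontrivial because $h\gtrsim1$, so it belongs to $\mathcal S(b,\alpha)$.

\emph{Local branches.} Consider the map
\[
\Phi(b,\alpha,\omega,u):=\cQ_b(u)+\omega u-(I_\alpha*u^2)u\in H^1_{\rm rad},\qquad u\in H^3_{\rm rad},\quad b\|\n u\|_\infty^2<1.
\]
The space $H^2(\R^3)$ is an algebra contained in $L^\infty$, and $\alpha\mapsto I_\alpha$ is continuous in $L^1+L^\infty$. So $\Phi$ is smooth in $(\omega,u)$, and $\Phi$ and $\partial_u\Phi$ are jointly continuous. By Proposition \ref{nondeg}, the implicit function theorem applies at every $u\in\mathcal S(b,\alpha)$. It gives a locally unique continuous branch of zeros of $\Phi$ through $u$, and these zeros are classical solutions by Schauder theory.

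The nearby zeros are positive. Indeed, choose a closed ball outside which $V\le\omega/2$. A nearby zero $\tilde u$ is positive on this ball, and outside it $I_\alpha*\tilde u^2$ is smaller than the frequency. Testing the equation with $\tilde u^-$ shows that $\tilde u\ge0$, and hence $\tilde u>0$.

\emph{Conclusion.} The set $\mathcal S(b,\alpha)$ is compact and discrete, hence finite. By the compactness step, for nearby parameters every positive radial solution lies on one of the finitely many local branches. Thus the cardinality is locally constant, and so it is constant on the connected set $\Lambda$.

At $(b,\alpha)=(0,2)$ we use the theorem of Lieb and of Ma and Zhao \cite{Lieb,MaZhao}: the equation $-\Delta u+\omega u=(I_2*u^2)u$ has exactly one positive radial solution in $H^1(\R^3)$. Therefore $\mathcal S(1,\alpha)$ consists of a single function $u_\omega$.

Propositions \ref{sym} and \ref{mono} give the other assertions on positive solutions. Ground states have constant sign by \cite[Theorem 1.2]{MZ}, which completes the proof of Theorem \ref{T1}. Theorem \ref{T2} is Proposition \ref{nondeg} with $b=1$.
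\end{proof}

\section{Prescribed mass case}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Monotonicity of the mass.} By the implicit function theorem and uniqueness, $\omega\mapsto u_\omega$ is smooth in $H^3_{\rm rad}$. Its derivative $\psi$ satisfies $L\psi=-u_\omega$, so
\[
\frac12\frac d{d\omega}\|u_\omega\|_2^2=\irn u_\omega\psi\,dx=-\langle L\psi,\psi\rangle.
\]
This number is not zero, since otherwise Proposition \ref{key} would give $\psi=0$. Hence $H^1_{\rm rad}$ is the direct sum of $\R\psi$ and the hyperplane $\{\irn u_\omega\vp\,dx=0\}$, and the two are orthogonal for the form \eqref{form}. The form is positive on the hyperplane and takes a negative value by \eqref{neg}. Therefore $\langle L\psi,\psi\rangle<0$, and the mass has positive derivative.

\emph{Existence of minimizers.} We argue as in \cite{Lieb}. Let $e(c)$ be the infimum of $\cE$ on $\{u\in\cD:\|u\|_2^2=c\}$. For $u\in\cD$ we have
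\[
\tfrac12\|\n u\|_2^2\le\Psi(u)\le\|\n u\|_2^2,\qquad D(u^2)\lesssim\|u\|_{12/(3+\alpha)}^4\lesssim\|\n u\|_2^\beta\|u\|_2^{4-\beta}.
\]
So $e(c)$ is finite and minimizing sequences are bounded in $H^1$. The dilations $\lambda^{3/2}u(\lambda\,\cdot)$ with small $\lambda$ show that $e(c)<0$.

Symmetric decreasing rearrangement preserves $\cD$ and does not increase $\cE$, by the inequalities of P\'olya-Szeg\H o and Riesz. Thus there is a radial minimizing sequence that converges weakly in $H^1$ and strongly in $L^{12/(3+\alpha)}$. Its limit $u\in\cD$ satisfies $\cE(u)\le e(c)<0$ and $0<\|u\|_2^2\le c$. Suppose that $\|u\|_2^2<c$. Then $u_{[t]}$ has mass $c$ for some $t>1$, and \eqref{scaling} gives $\cE(u_{[t]})<t^3\cE(u)<e(c)$, which is absurd. Hence $u$ is a minimizer.

\emph{Identification of minimizers.} Let $u$ be any minimizer and let $\phi\in\cD$. For small $\lambda>0$ put
\[
\phi_\lambda:=u+\lambda(\phi-u),\qquad t_\lambda:=\big(c/\|\phi_\lambda\|_2^2\big)^{1/5}=1-\frac{2\lambda}{5c}\irn u(\phi-u)\,dx+o(\lambda).
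\]
The function $(\phi_\lambda)_{[t_\lambda]}$ belongs to $\cD$ and has mass $c$. By \eqref{scaling} and the convexity of $\Psi$,
\[
\cE(u)\le t_\lambda^3\big((1-\lambda)\Psi(u)+\lambda\Psi(\phi)\big)-\tfrac14t_\lambda^{7+\alpha}D(\phi_\lambda^2).
\]
Differentiating at $\lambda=0$, we obtain
\[
\Psi(\phi)-\Psi(u)\ge\irn\big(I_\alpha*u^2-\omega\big)u\,(\phi-u)\,dx,\qquad\omega:=\frac2{5c}\Big(\frac{7+\alpha}4D(u^2)-3\Psi(u)\Big).
\]
Here $\omega>0$, because $\cE(u)<0$. By Proposition \ref{reg} and Schauder theory, $u$ is a solution of \eqref{eq}. The same applies to the minimizer $|u|$, which is therefore positive. Theorem \ref{T1} yields $u=\pm u_\omega(\cdot-y)$ with $\|u_\omega\|_2^2=c$. Since $c>0$ is arbitrary and the mass is strictly increasing, (i) and (ii) follow.

\emph{The limit $\omega\to\infty$.} For $b=1$ we have $h\le2R$. Lemma \ref{bounds} then gives $R^{2+\alpha}\gtrsim\omega$, and hence
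\[
\bar w\gtrsim\omega R^2\gtrsim\omega^{\frac{4+\alpha}{2+\alpha}}\to\infty.
\]
This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIM} B. Bieganowski, N. Ikoma, J. Mederski, \emph{Ground state solutions to the nonlinear Born-Infeld problem}, arXiv:2512.19566.

\bibitem{BDD} D. Bonheure, C. De Coster, A. Derlet, \emph{Infinitely many radial solutions of a mean curvature equation in Lorentz-Minkowski space}, Rend. Istit. Mat. Univ. Trieste 44 (2012), 259--284.

\bibitem{BI} M. Born, L. Infeld, \emph{Foundations of the new field theory}, Proc. Roy. Soc. London Ser. A 144 (1934), 425--451.

\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi, L. Mari, \emph{Compactness via monotonicity in nonsmooth critical point theory, with application to Born-Infeld type equations}, J. Funct. Anal.

\bibitem{CCH} V. Calvez, J. A. Carrillo, F. Hoffmann, \emph{Uniqueness of stationary states for singular Keller-Segel type models}, Nonlinear Anal. 205 (2021), 112222.

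\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation}, arXiv:2611.02980.

\bibitem{FL} R. L. Frank, E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.

\bibitem{Len} E. Lenzmann, \emph{Uniqueness of ground states for pseudorelativistic Hartree equations}, Anal. PDE 2 (2009), 1--27.

\bibitem{Lieb} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. 57 (1977), 93--105.

\bibitem{Luo} H. Luo, \emph{Uniqueness and nondegeneracy of ground states for the pure-power Born-Infeld equation}, arXiv:2611.13735.

\bibitem{MaZhao} L. Ma, L. Zhao, \emph{Classification of positive solitary solutions of the nonlinear Choquard equation}, Arch. Ration. Mech. Anal. 195 (2010), 455--467.

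\bibitem{McC} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{MZ} J. Mederski, X. Zeng, \emph{Ground state solutions to Born-Infeld-Choquard problem}, arXiv:2606.15858.

\bibitem{MZ2} J. Mederski, X. Zeng, \emph{Normalized ground state solutions to the nonlinear Born-Infeld problem}, arXiv:2611.18361.

\bibitem{WW} J. Wei, M. Winter, \emph{Strongly interacting bumps for the Schr\"odinger-Newton equations}, J. Math. Phys. 50 (2009), 012905.

\bibitem{XZZ} J. Xia, C. Zhang, X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.

\end{thebibliography}

\end{document}
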